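# A short proof that compact groups with countable Engel sinks are finite-by-(locally nilpotent)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khukhro and Shumyatsky proved that a compact group in which every element has a countable Engel sink is finite-by-(locally nilpotent). We give a short proof that does not use the classification of finite simple groups. It needs only textbook facts and the theorem of Zelmanov on Lie algebras that already underlies the case of Engel groups. The proof works for sinks of any cardinality less than $2^{\aleph_0}$, which answers a question of Khukhro and Shumyatsky.

## 1. Introduction

Compact groups are assumed to be Hausdorff, and commutators are left-normed. For an element $g$ of a group $G$ put
$$\theta_g(x)=[x,g]=x^{-1}x^g,$$
so that the $n$th iterate $\theta_g^n(x)$ is the Engel commutator $[x,{}_n\,g]$. We write $\theta$ when $g$ is clear. An *Engel sink* of $g$ is a set $E$ such that, for each $x\in G$, we have $\theta_g^n(x)\in E$ for all sufficiently large $n$. Call a set *small* if its cardinality is less than $2^{\aleph_0}$. In particular, countable sets are small.

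**Theorem.** *If every element of a compact group $G$ has a small Engel sink, then $G$ has a finite normal subgroup $K$ such that $G/K$ is locally nilpotent.*

### Previous results

Wilson and Zelmanov [WZ] proved that profinite Engel groups are locally nilpotent, and Medvedev [M] extended this to compact groups. Khukhro and Shumyatsky proved the Theorem for finite sinks in [KS1] and for countable sinks in [KS2, Theorem 1.2].

The proof in [KS2] is the only proof of the countable case that I know of. Besides Zelmanov's theorem (stated below), it uses:

- the results of [WZ] and [KS1];
- Lazard's analyticity criterion and the topological Tits alternative of Breuillard and Gelander;
- coprime action and a Hall–Higman type theorem;
- Wilson's bounds for nonsoluble length;
- the Feit–Thompson theorem and, through Schreier's conjecture, the classification of finite simple groups.

In [KS3] the same method is adapted to profinite groups in which a fixed Engel word has a small set of values. The introduction of [KS3] leaves open whether the Theorem holds for small sinks without the Continuum Hypothesis. Sinks of single elements of finite groups are studied in [GT] and, using the classification, in [KS4].

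### What is new

The proof below uses none of the listed tools. The main new ingredient is an elementary lemma on finite groups (Lemma 2). It reduces the profinite case directly to the pronilpotent case, so that Sections 3 and 4 below replace Sections 4–7 of [KS2]. The pronilpotent case is treated for all primes at once, with no $p$-adic analytic groups. The passage to compact groups is a computation of one derivative.

The Engel case and the finite-sink case are reproved rather than assumed. The extension from countable to small sinks takes one paragraph, in Lemma 1.

### Results used

The only deep result we use is the following. It is needed only in Section 5, and it is also the basis of the proof in [WZ] of the special case where all sinks are $\{1\}$.

**Zelmanov's theorem** [Z, Theorem 1.1]. *Let a Lie algebra over a field satisfy a nontrivial polynomial identity and be generated by a finite set $X$. If the elements of $X$ and all iterated commutators in them are ad-nilpotent, then the algebra is nilpotent.*

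We also use the Baire category theorem, basic facts on compact groups such as the Peter–Weyl theorem [HM], and these textbook results.

- **Wielandt's zipper lemma** [I, Theorem 2.9]. Let $H$ be a non-subnormal subgroup of a finite group $G$ that is subnormal in every proper subgroup containing it. Then $H$ lies in a unique maximal subgroup of $G$.
- **P. Hall's stability theorem** [I, Theorem 4.24]. If a finite group $A$ acts faithfully by automorphisms on a finite group $N$ and $[N,A,\dots,A]=1$, then $A$ is nilpotent.
- **Baer's theorem** [R, 12.3.7]. If $G$ is finite and $\theta_g^n(G)=\{1\}$ for some $n$, then $g$ lies in the Fitting subgroup of $G$.
- **Schur's theorem** [R, 10.1.4]. If the centre of a group has finite index, then its derived subgroup is finite.
- **The basis theorem** [H, Theorem 11.2.4]. Modulo $\gamma_{d+1}(F)$, each element of a free group $F$ of finite rank is uniquely an ordered product of integer powers of the basic commutators of weight at most $d$.

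## 2. How the hypothesis is used

The hypothesis of the Theorem passes to closed subgroups and to quotients by closed normal subgroups. We use it only through the next lemma.

**Lemma 1.** *Suppose that an element $g$ of a compact group $G$ has a small Engel sink $E$. Let $Y\subseteq G$ be closed and nonempty. Then, for some $n\ge1$, the map $\theta_g^n$ is constant on a nonempty relatively open subset of $Y$.*

*Proof.* If $E$ is countable, apply the Baire category theorem to the closed sets $\{y\in Y:\theta^n(y)=e\}$, where $n\geq 1$ and $e\in E$. These sets cover $Y$.

For the general case we use a standard Cantor set construction (compare [DKS, Proposition 2.1] for a single map). Suppose the conclusion fails. Then each $\theta^n$ takes infinitely many values on each nonempty open subset of $Y$, since otherwise its fibres there would be open. We construct nonempty open sets $U_w\subseteq Y$, indexed by finite binary words, such that

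- $U_\varnothing=Y$ and $\overline{U_{w0}}\cup\overline{U_{w1}}\subseteq U_w$;
- for each $n$, the sets $\theta^n(U_w)$ with $w$ of length $n$ are pairwise disjoint.

At stage $n$, choose two points in each set of the previous stage, so that all $2^n$ points have distinct images under $\theta^n$. Sufficiently small neighbourhoods of these points are as required.

For each infinite binary sequence $\omega$, compactness gives a point $y_\omega$ lying in $U_w$ for all prefixes $w$ of $\omega$. If $\omega\ne\omega'$, then $\theta^n(y_\omega)\ne\theta^n(y_{\omega'})$ for all large $n$, and hence for all $n$. Choose $n(\omega)$ with $\theta^{n(\omega)}(y_\omega)\in E$. Then $\omega\mapsto\bigl(n(\omega),\theta^{n(\omega)}(y_\omega)\bigr)$ is an injection of $\{0,1\}^{\mathbb N}$ into the small set $\mathbb N\times E$, a contradiction. ∎

## 3. A lemma on finite groups

**Lemma 2.** *Let $N$ be a normal subgroup of a finite group $G$. Suppose that $g,s\in G$ and $e\ge1$ satisfy*
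$$\theta_g^e(x)=s\qquad\text{for all }x\in Ns.$$
*Then $s$ centralizes $N$, and $\theta_g^k(N)=\{1\}$ for all large $k$.*

It is essential that the value $s$ lies in the coset being collapsed. Step 1 below extends the familiar zipper argument for Baer's theorem; see [GT] for other uses of this method with Engel sinks. The conjugation trick in Step 2 also occurs in the proof of [KS2, Lemma 5.3].

*Proof.* Put $H=\langle g,s\rangle$. Note that $\theta$ maps every subgroup containing $g$ into itself.

*Step 1: $H$ is subnormal in $HN$.* We use induction on $|G|$ and may assume that $G=HN$. If $H\le J<G$, then $J=H(J\cap N)$ and the hypothesis holds for $J$ and $J\cap N$. So $H$ is subnormal in $J$.

Suppose that $H$ is not subnormal in $G$. By the zipper lemma, $H$ lies in a unique maximal subgroup $M$. Since $H$ is subnormal in $M$, the subgroup $M$ is not normal in $G$, and so $N_G(M)=M$. We claim that
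$$\theta(x)\in M\ \Longrightarrow\ x\in M. \tag{1}$$
Indeed, if $\theta(x)=(g^x)^{-1}g\in M$, then $g$ lies in $M^*=xMx^{-1}$. As $NM^*=G$, there is an element $y\in M^*\cap Ns$, and so $s=\theta^e(y)\in M^*$. Thus $H\le M^*$. This forces $M^*=M$, and hence $x\in M$.

Since $\theta^e(Ns)=\{s\}\subseteq M$, repeated use of (1) gives $Ns\subseteq M$. Then $G=HN\le M$, a contradiction.

*Step 2: $D=H\cap N$ satisfies $[D,H,\dots,H]=1$.* We use induction on $|D|$. Suppose $D\neq1$. Two distinct elements of $Ds$ stay congruent modulo $D$ under iteration of $\theta$, and they coincide after $e$ steps. So there are $x\ne y$ with $c=yx^{-1}\in D$ and $x^{-1}x^g=y^{-1}y^g$. The last equation says that $c^g=c$. Hence conjugation by $c$ commutes with $\theta$. Since $s^c\in Ds$, we obtain
$$s^c=\theta^e(s)^c=\theta^e(s^c)=s .$$
Thus $1\ne c\in D\cap Z(H)$. The hypothesis holds for $H/\langle c\rangle$ and $D/\langle c\rangle$, and induction completes this step.

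*Step 3.* By Step 1, a sufficiently long commutator $[N,H,\dots,H]$ lies in $H\cap N$. By Step 2, a longer one is trivial. In particular, $\theta^k(N)=\{1\}$ for large $k$. Moreover, $H/C_H(N)$ is nilpotent by the stability theorem. Since $s=\theta^e(s)$, the element $s$ lies in every term of the lower central series of $H$. Hence $s\in C_H(N)$. ∎

## 4. From profinite groups to pronilpotent groups

Let $G$ be profinite. By a finite quotient we mean a quotient by an open normal subgroup. For a self-map $f$ of a finite set, the maps $f^{k!}$ with $k$ large are all equal and idempotent. Therefore the limit
$$\pi_g(x)=\lim_{k\to\infty}\theta_g^{k!}(x)$$
exists in $G$. It is compatible with passing to quotients by closed normal subgroups, it is continuous in $(g,x)$, and $\pi_g\circ\pi_g=\pi_g$. Put
$$X_g=\pi_g(G).$$
This is the set of fixed points of $\pi_g$, so it is closed and contains $1$. Its image in a quotient $G/N$ is $X_{gN}$.

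For closed normal subgroups $K$ and $N$ we have the implication
$$\pi_g(N)=\{1\}\ \text{ and }\ X_g\subseteq KN\quad\Longrightarrow\quad X_g\subseteq K, \tag{2}$$
because $X_g=\pi_g(X_g)\subseteq\pi_g(KN)\subseteq K\pi_g(N)$.

**Proposition 3.** *If an element $g$ of a profinite group $G$ has a small Engel sink, then $X_g$ is contained in a finite normal subgroup of $G$.*

*Proof.* Let $Y$ be a nonempty open and closed subset of $X_g$. By Lemma 1, some $\theta^n$ is constant on a nonempty open subset $V$ of $Y$. Then $\pi_g$ is constant on $V$. But $\pi_g$ fixes $V$ pointwise, so $V$ is a single point. Thus the isolated points of $X_g$ are dense in $X_g$.

Let $s$ be an isolated point, and choose an open normal subgroup $N$ with $X_g\cap Ns=\{s\}$. Then $\pi_g(Ns)=\{s\}$. Applying Lemma 2 in every finite quotient of $G$ gives
$$[N,s]=1\qquad\text{and}\qquad\pi_g(N)=\{1\}. \tag{3}$$

In particular, $s$ has finitely many conjugates. We show that the abstract subgroup $S$ generated by them is finite. Since $N$ centralizes $S$, the derived subgroup $S'$ is finite by Schur's theorem. Let $r=|G:N|$. The map $\theta$ induces an endomorphism of the abelian group $S/S'$, so $\theta^{k!}(s^r)\in\bigl(\theta^{k!}(s)\bigr)^rS'$ for all $k$. As $S'$ is finite, we may pass to the limit and use (3) to get
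$$1=\pi_g(s^r)\in s^rS'.$$
So the abelian group $S/S'$ is generated by finitely many elements of order dividing $r$. Hence $S$ is finite.

Now fix one open normal subgroup $N$ with $\pi_g(N)=\{1\}$, which exists by (3). Each of the finitely many cosets of $N$ that meet $X_g$ contains an isolated point of $X_g$. Choose one in each. The normal closure $K$ of the chosen points is finite, and $X_g\subseteq KN$. By (2), $X_g\subseteq K$. ∎

The use of Baire category in the next proof follows [KS1].

**Proposition 4.** *If every element of a profinite group $G$ has a small Engel sink, then $G/K$ is pronilpotent for some finite normal subgroup $K$.*

*Proof.* The sets $\{g:|X_g|\le k\}$ are closed, because distinctness of $\pi_g(x_0),\dots,\pi_g(x_k)$ is an open condition on $g$. They cover $G$ by Proposition 3. So $|X_g|$ is bounded on some nonempty open set $U$. Choose $a\in U$ with $|X_a|$ maximal, a finite normal subgroup $K\supseteq X_a$, and an open normal subgroup $N$ with $aN\subseteq U$ and $K\cap N=1$.

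Let $g\in aN$. The sets $X_g$ and $X_a$ have the same image in $G/N$, so $X_g\subseteq KN$. This image has $|X_a|\ge|X_g|$ elements, so $X_g$ maps injectively to $G/N$. Therefore $\pi_g(N)\subseteq X_g\cap N=\{1\}$, and (2) gives $X_g\subseteq K$.

Let $T$ be a transversal of $N$ in $G$. By Proposition 3 we may enlarge the finite normal subgroup $K$ so that $X_g\subseteq K$ for all $g\in aN\cup T$. The set $aN\cup T$ generates $G$. By Baer's theorem, its image in any finite quotient of $G/K$ lies in the Fitting subgroup. So every finite quotient of $G/K$ is nilpotent. ∎

## 5. Pronilpotent groups

As in [WZ] and [KS2], we turn identities on cosets into the hypotheses of Zelmanov's theorem. We use the lower central series over $\mathbb Z$ in place of the Zassenhaus filtration, so that nilpotency of the Lie ring gives nilpotency of the group at once. Step 2 is the classical linearization of the Engel identity, in the manner of G. Higman.

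**Proposition 5.** *If every element of a pronilpotent group $G$ has a small Engel sink, then $G$ is locally nilpotent.*

*Proof.* Let $\Gamma$ be a finitely generated abstract subgroup. We may assume that $\Gamma$ is dense in $G$. Let $\Gamma_i=\gamma_i(\Gamma)$ be its abstract lower central series, with associated Lie ring
$$L=\bigoplus_{i\ge1}L_i,\qquad L_i=\Gamma_i/\Gamma_{i+1}.$$
Each $L_i$ is a finitely generated abelian group, and $L_{i+1}=[L_i,L_1]$.

Every open normal subgroup of $G$ contains some $\Gamma_m$. Hence $\bigcap_i\Gamma_i=1$, and every nonempty open subset of $G$ contains a coset $\Gamma_mb=b\Gamma_m$ with $b\in\Gamma$. By Lemma 1, therefore, $G$ is covered by the countably many closed sets
$$T(b,m,n)=\{g\in G:\ \theta_g^n(ub)=\theta_g^n(b)\text{ for all }u\in\Gamma_m\}\qquad(b\in\Gamma,\ m,n\ge1).$$

*Step 1: homogeneous elements of $L$ are ad-nilpotent.* Let $g\in\Gamma_j$ have image $\bar g\in L_j$, and choose $b,m,n$ with $g\in T(b,m,n)$. Let $u\in\Gamma_i$ with $i\ge m$, and let $\bar u\in L_i$ be its image. The identity $[xy,g]=[x,g]^y[y,g]$ gives
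$$\theta^r(ub)=u_r\,\theta^r(b),\qquad\text{where } u_0=u\text{ and } u_{r+1}=[u_r,g]^{\theta^r(b)}.$$
Conjugation by $\Gamma$ acts trivially on $L$, so $u_r\in\Gamma_{i+rj}$ represents $[\bar u,{}_r\,\bar g]\in L_{i+rj}$. But $u_n=1$. Thus $(\operatorname{ad}\bar g)^n$ kills $L_i$ for all $i\ge m$, and so $(\operatorname{ad}\bar g)^{m+n}=0$.

*Step 2: $L$ satisfies a polynomial identity.* By the Baire category theorem, some $T(b,m,n)$ has nonempty interior. Increasing $m$, we may assume that it contains a coset $a\Gamma_m$ with $a\in\Gamma$. We claim that
$$\sum_{\sigma\in \operatorname{Sym}(n)}[x_0,x_{\sigma(1)},\dots,x_{\sigma(n)}]=0\qquad\text{whenever }x_i\in L_{k_i}\text{ and all }k_i\ge m. \tag{4}$$

Let $F$ be the free group on $\alpha,\beta,y_0,\dots,y_n$. Let $\delta_i$ be the endomorphism of $F$ that kills $y_i$, and $\varepsilon$ the one that kills $\alpha$ and $\beta$, each fixing the other generators. These endomorphisms are commuting idempotents. Put $z=\alpha y_1\cdots y_n$ and
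$$w_0=[y_0\beta,{}_n\,z]\,[\beta,{}_n\,z]^{-1},\qquad w_i=w_{i-1}\,\delta_i(w_{i-1})^{-1}\quad(1\le i\le n).$$
By induction, $\delta_j(w_i)=1$ for $0\le j\le i$.

Call a homomorphism $\varphi:F\to\Gamma$ *admissible* if $\varphi(\alpha)=a$, $\varphi(\beta)=b$ and all $\varphi(y_i)\in\Gamma_m$. Every admissible $\varphi$ kills $w_0$, because $a\Gamma_m\subseteq T(b,m,n)$. Since $\varphi\circ\delta_i$ is again admissible, every admissible $\varphi$ kills all the $w_i$.

Modulo $\gamma_{n+2}(F)$, the element $\varepsilon(w_0)=[y_0,{}_n\,(y_1\cdots y_n)]$ is the product of all $[y_0,y_{i_1},\dots,y_{i_n}]$ with $1\le i_1,\dots,i_n\le n$. Passing from $\varepsilon(w_{i-1})$ to $\varepsilon(w_i)$ deletes the factors that do not involve $y_i$. So $\varepsilon(w_n)$ is congruent modulo $\gamma_{n+2}(F)$ to
$$v=\prod_{\sigma\in\operatorname{Sym}(n)}[y_0,y_{\sigma(1)},\dots,y_{\sigma(n)}],$$
with the product taken in any fixed order. Consequently $t=w_n^{-1}v$ satisfies
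$$\delta_0(t)=\dots=\delta_n(t)=1,\qquad\varepsilon(t)\in\gamma_{n+2}(F). \tag{5}$$

Given $x_i$ as in (4), choose an admissible $\varphi$ such that $\varphi(y_i)\in\Gamma_{k_i}$ represents $x_i$. Put $d=k_0+\dots+k_n$, and write $t$ modulo $\gamma_{d+1}(F)$ as an ordered product of powers of basic commutators. Each of the maps $\delta_i$ and $\varepsilon$ either kills or fixes a given basic commutator. By (5) and uniqueness in the basis theorem, every basic commutator with nonzero exponent involves all of $y_0,\dots,y_n$. None of them has weight $n+1$, for it would then be fixed by $\varepsilon$, contrary to (5).

Each of these commutators thus has the entries $y_0,\dots,y_n$ and at least one more, so $\varphi$ maps it into $\Gamma_{d+1}$. Hence $\varphi(v)=\varphi(t)\in\Gamma_{d+1}$, which is (4).

Substituting $x_i=[z_{i1},\dots,z_{im}]$ in (4), with distinct variables $z_{ij}$, gives a multilinear identity of $L$. This identity is nontrivial over every field, since the monomial $z_{01}\cdots z_{0m}z_{11}\cdots z_{nm}$ has coefficient $1$ in its associative expansion.

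*Step 3: $\Gamma$ is nilpotent.* By Steps 1 and 2 and Zelmanov's theorem, $L\otimes\mathbb F$ is nilpotent for every field $\mathbb F$. So $L_i\otimes\mathbb F=0$ for all large $i$, depending on $\mathbb F$.

Taking $\mathbb F=\mathbb Q$, we see that some $L_c$ is finite, say of order $q$. Then $qL_i=0$ for all $i\ge c$. Taking $\mathbb F=\mathbb F_p$ for the finitely many primes $p$ dividing $q$, we get $L_i=qL_i=0$ for all large $i$. So the series $(\Gamma_i)$ stabilizes. Its intersection is trivial, and therefore $\Gamma$ is nilpotent. ∎

Propositions 4 and 5 prove the Theorem for profinite groups.

## 6. Compact groups

Write $G^\circ$ for the identity component of $G$.

**Lemma 6.** *If every element of a compact Lie group $\Lambda$ has a small Engel sink, then $\Lambda^\circ$ is central and $\Lambda=\Lambda^\circ\Phi$ for a finite subgroup $\Phi$.*

*Proof.* Let $g\in\Lambda$. By Lemma 1, some $\theta_g^n$ is constant on a nonempty open subset of $\Lambda^\circ$. Being real analytic, it is constant on $\Lambda^\circ$. So its differential at $1$, which is $(\operatorname{Ad}(g^{-1})-1)^n$, vanishes. But $\operatorname{Ad}(g^{-1})$ preserves an inner product and so is diagonalizable over $\mathbb C$. Hence $\operatorname{Ad}(g)=1$, and $g$ centralizes $\Lambda^\circ$.

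By Schur's theorem, $\Lambda'$ is finite. The compact abelian Lie group $\Lambda/\Lambda'$ is the direct product of its identity component and a finite group. Take $\Phi$ to be the preimage of this finite group. ∎

*Proof of the Theorem.* By the Peter–Weyl theorem, the continuous homomorphisms from a compact group onto compact Lie groups separate points. So Lemma 6 shows that $G^\circ$ is central in $G$.

By Zorn's lemma and compactness, there is a minimal closed subgroup $P$ with $G=G^\circ P$. We check that $P$ is profinite; this is an easy case of Lee's supplement theorem (see [HM, Chapter 9]). Let $\rho$ be a continuous homomorphism from $P$ onto a Lie group $\Lambda$. The group $\Lambda/\rho(P^\circ)$ is both profinite and Lie, hence finite, so $\rho(P^\circ)=\Lambda^\circ$. With $\Phi$ as in Lemma 6 we get $P=P^\circ\rho^{-1}(\Phi)$, and therefore $G=G^\circ\rho^{-1}(\Phi)$. By minimality $P=\rho^{-1}(\Phi)$, so $\Lambda=\Phi$ is finite. Thus $P$ is profinite.

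By Propositions 4 and 5, $P$ has a finite normal subgroup $K$ with $P/K$ locally nilpotent. Since $G^\circ$ is central, $K$ is normal in $G$, and $G/K$ is a homomorphic image of the locally nilpotent group $G^\circ\times P/K$. ∎
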